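# Metric Reasoning About Affine λ-Terms by Induction on Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance between two affine probabilistic λ-terms can be measured with arbitrary contexts, or only with traces, that is, lists of arguments. Crubillé and Dal Lago proved that the two measures agree. We give a much shorter proof. The convergence probability of a program in a context is shown to be a mixture of a constant and of trace probabilities, with weights that do not depend on the program. The argument is a single induction, with one case for each form of context, and uses only the big-step semantics. Similar inductions handle pairs, the bisimulation distance and the tuple distance.

## 1 Introduction

Two probabilistic programs can fail to be equivalent and still behave almost identically. It is therefore natural to ask how far apart they are. For higher-order programs, the basic answer is the *context distance*
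$$\delta^{\mathrm{ctx}}(M,N)=\sup_C\,\bigl|\mathcal P(C[M])-\mathcal P(C[N])\bigr|,$$
where $\mathcal P$ is the probability of convergence. One context gives a lower bound on this number, but an upper bound requires control of all contexts.

Crubillé and Dal Lago [3] removed this obstacle for the affine calculus, where a function uses its argument at most once. Their main theorem says that contexts of the form $[\cdot]V_1\cdots V_n$ already reach the supremum.

Their proof introduces a small-step semantics and two labelled transition systems, one on distributions of programs and one on distributions of context–program pairs. Both systems are shown to normalise and to correspond to each other. A relation of "$\varepsilon$-relatedness" is then shown to survive every transition. We show that none of these constructions is needed.

### Contributions

We reprove Theorems 1 and 2 of the long version of [3]: the trace distance is non-expansive, and it equals the context distance. The proof is in Section 4.2 and depends only on the definitions and on an elementary bound on sizes. It describes the behaviour of a context exactly, so it also covers the trace preorder and trace equivalence. It shows moreover that a context never separates two programs better than some trace of at most its own size.

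The remaining material is not needed for the main theorem. It shows that the simplification extends to the other soundness and full-abstraction theorems of [3]. Section 4.3 adds pairs. Section 5 proves non-expansiveness of the bisimulation distance without Howe's method. Section 6 treats the tuple distance.

### Related Work

The calculus, the distances and Theorems 1–4 below come from [3]. So does our notion of size, up to constants; it is used there to prove termination. What we contribute is the proofs, and in particular Lemma 2.

Reducing contexts to applicative ones goes back to Milner's context lemma [12]. Deng and Zhang [8] characterised linear contextual equivalence by traces, by classifying the steps that a context and a program can take together. Their work inspired [3], and our case analysis in Section 6 follows their classification. Transition systems that pair contexts with programs also underlie the metric results of [2, 4]. Related characterisations of equivalence appear in [5, 7]. These works allow recursion or copying, to which our size argument does not apply.

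Dal Lago, Hoshino and Pistone [6] prove a metric context lemma for a deterministic linear calculus. They use logical relations defined by induction on types, whereas our calculus is untyped. Non-expansiveness of higher-order bisimulation distances is usually obtained by Howe's method [11], as in [3, 9, 13].

We borrow two general ideas. Induction on size is the usual argument for cut elimination in linear logic without exponentials [10]. The approximants of Section 5 are a variant of step-indexing [1].

## 2 The Anatomy of a Context

Let $I=\lambda x.x$, and write $\Pr(M,s)$ for the probability that $M$ converges when given the list of arguments $s$. The context $C=I\oplus([\cdot]\,I)$ either ignores its program or applies it to $I$, so
$$\mathcal P(C[M])=\tfrac12+\tfrac12\Pr(M,I).$$
This is a mixture of a constant and a trace probability. Such a mixture cannot separate two programs better than the traces it contains.

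The only delicate situation arises when the program is passed as an argument, as in $C'=(\lambda y.\,I\oplus(y\,I))\,[\cdot]$. Here $M$ is evaluated first, and the result is handed to the body of the function. But this body is itself a smaller context, with hole $y$; in the example it is $C$. Averaging its formula over the values of $M$ gives
$$\mathcal P(C'[M])=\tfrac12\Pr(M,\epsilon)+\tfrac12\Pr(M,I).$$
The constant has turned into the empty trace $\epsilon$, and the result is again a mixture.

In general the argument is $D[M]$ for another context $D$. We then use the induction hypothesis twice. The first use turns the function into a mixture of traces, and the second analyses $D$ under each of those traces. To justify the second use, we keep track of the sizes of the traces produced by the first.

## 3 Preliminaries

### 3.1 An Affine, Untyped, Probabilistic λ-Calculus

Terms are taken up to renaming of bound variables, and are given by
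$$M::=x\mid\lambda x.M\mid MM\mid M\oplus M\mid\Omega .$$
A term is *affine* if, in each of its subterms $MN$, no variable is free in both $M$ and $N$. The two branches of a choice may share variables. These are exactly the terms accepted by the formal system of [3], and all terms below are affine. A *program* is a closed term, and a *value* is a closed abstraction.

A *value distribution* $\mathscr D$ is a finitely supported function from values to $[0,1]$ whose weight $\sum\mathscr D$ is at most $1$. We write $\{V^1\}$ for the Dirac distribution on $V$. The call-by-value semantics of programs is given by
$$[\![\Omega]\!]=0,\qquad [\![V]\!]=\{V^1\},\qquad [\![M\oplus N]\!]=\tfrac12[\![M]\!]+\tfrac12[\![N]\!],$$
$$[\![MN]\!]=\sum_{\lambda x.L,\;W}[\![M]\!](\lambda x.L)\cdot[\![N]\!](W)\cdot[\![L\{W/x\}]\!].$$
Such sums always range over the supports. The *convergence probability* of $M$ is $\mathcal P(M)=\sum[\![M]\!]$.

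The *size* of a term is defined by
$$|x|=|\Omega|=0,\qquad|\lambda x.M|=1+|M|,$$
$$|MN|=1+|M|+|N|,\qquad|M\oplus N|=1+\max(|M|,|N|).$$

**Lemma 1.**

1. *If $L$ and $M$ share no free variable, then $L\{M/x\}$ is affine and $|L\{M/x\}|\le|L|+|M|$.*
2. *For every program $M$, the equations above determine a unique value distribution $[\![M]\!]$. Every value in its support has size at most $|M|$.*

**Proof.** The first claim is by induction on $L$, since $x$ is free on at most one side of each application. The second is by induction on the size of the program. In the clause for $MN$, the induction hypothesis and the first claim give $|L\{W/x\}|\le|L|+|W|<|MN|$, so the hypothesis also applies to $L\{W/x\}$. The other clauses are immediate. ∎

### 3.2 Context Distance

A *context* is an affine term with at most one free variable, called the *hole* and written $[\cdot]$. We write $C[M]$ for the result of substituting the program $M$ for the hole. As in the grammar of [3], the hole may be absent, may lie under abstractions, and may occur in both branches of a choice.

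**Definition 1.** The *context distance* is $\delta^{\mathrm{ctx}}(M,N)=\sup_C|\mathcal P(C[M])-\mathcal P(C[N])|$. A pseudometric $d$ on programs is *non-expansive* if $d(C[M],C[N])\le d(M,N)$ for all $C$, $M$ and $N$.

Our pseudometrics take values in $[0,1]$ and are compared pointwise. A *subconvex combination* is a finite linear combination whose coefficients are nonnegative and sum to at most $1$.

## 4 The Trace Distance

### 4.1 Definition

A *trace* is a finite list of values $s=V_1\cdots V_n$. Its size is $|s|=\sum_i|V_i|$. The probability that a program accepts a trace is defined by
$$\Pr(V,\epsilon)=1,\qquad\Pr(\lambda x.L,\,W\cdot s)=\Pr(L\{W/x\},s),$$
$$\Pr(M,s)=\sum_V[\![M]\!](V)\Pr(V,s).\tag{1}$$
In particular $\Pr(M,\epsilon)=\mathcal P(M)$. The semantics of application gives
$$\Pr(MN,s)=\sum_W[\![N]\!](W)\Pr(M,W\cdot s).\tag{2}$$
Hence $\Pr(M,s)=\mathcal P(C_s[M])$ for the context $C_s=[\cdot]V_1\cdots V_n$.

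**Definition 2.** The *trace distance* is $\delta^{\mathrm{tr}}(M,N)=\sup_s|\Pr(M,s)-\Pr(N,s)|$.

### 4.2 Non-Expansiveness

**Theorem 1.** *For all programs $M,N$ and every context $C$, we have $\delta^{\mathrm{tr}}(C[M],C[N])\le\delta^{\mathrm{tr}}(M,N)$.*

**Theorem 2.** $\delta^{\mathrm{ctx}}=\delta^{\mathrm{tr}}$.

Both theorems follow from one lemma.

**Definition 3.** An *$n$-mixture* is a function on programs of the form
$$M\mapsto c+\sum_{i=1}^{r}p_i\Pr(M,t_i),$$
where $c,p_i\ge0$, $\;c+\sum_ip_i\le1$, and each $t_i$ is a trace of size at most $n$.

A subconvex combination of $n$-mixtures is an $n$-mixture. An $m$-mixture is an $n$-mixture whenever $m\le n$.

**Lemma 2.** *For every context $C$ and trace $s$, the function $f(M)=\Pr(C[M],s)$ is a $(|C|+|s|)$-mixture.*

**Proof.** We use induction on $n=|C|+|s|$, with Lemma 1 supplying the bounds on sizes. In an application, one of the two sides does not contain the hole and is thus a program $K$. So the following cases are exhaustive.

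1. If $C=[\cdot]$, then $f=\Pr(\cdot,s)$.

2. If $C$ is a program, then $f$ is a constant in $[0,1]$.

3. If $C=C_1\oplus C_2$, then $f(M)=\frac12\Pr(C_1[M],s)+\frac12\Pr(C_2[M],s)$. The induction hypothesis applies to both terms.

4. Let $C=\lambda y.D$. If $s=\epsilon$, then $f=1$. If $s=W\cdot t$, then $f(M)=\Pr(D\{W/y\}[M],t)$. The induction hypothesis applies, because $|D\{W/y\}|+|t|\le|D|+|s|<n$.

5. Let $C=DK$. By (2), $f(M)=\sum_W[\![K]\!](W)\Pr(D[M],W\cdot s)$. The induction hypothesis applies to each term, because $|D|+|W\cdot s|\le|D|+|K|+|s|<n$.

6. Let $C=KD$, and put $k=|K|+|s|$, so that $|D|+k<n$. By (2) and (1),
$$f(M)=\sum_W[\![D[M]]\!](W)\,g(W),\quad\text{where}\quad g(N)=\sum_{\lambda y.L}[\![K]\!](\lambda y.L)\Pr(L\{N/y\},s).$$
Each $L$ is a context with hole $y$, and $|L|+|s|\le k<n$. By the induction hypothesis, $g$ is a $k$-mixture, say $g=c+\sum_ip_i\Pr(\cdot,t_i)$. Substituting this expression and using (1), we get
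$$f(M)=c\,\Pr(D[M],\epsilon)+\sum_ip_i\Pr(D[M],t_i).$$
The induction hypothesis applies to each term, because $|D|+|t_i|\le|D|+k<n$. ∎

**Proof of Theorems 1 and 2.** Fix $C$ and $s$, and take the mixture given by Lemma 2. Its constant cancels in the difference
$$\Pr(C[M],s)-\Pr(C[N],s)=\sum_ip_i\bigl(\Pr(M,t_i)-\Pr(N,t_i)\bigr).\tag{3}$$
Since $\sum_ip_i\le1$, the absolute value of (3) is at most $\delta^{\mathrm{tr}}(M,N)$. This proves Theorem 1. Taking $s=\epsilon$ gives $\delta^{\mathrm{ctx}}\le\delta^{\mathrm{tr}}$, and the contexts $C_s$ give the reverse inequality. ∎

For $s=\epsilon$, the traces in (3) have size at most $|C|$, which is the bound announced in the introduction. The $p_i$ are nonnegative, so (3) also shows that $\Pr(M,t)\le\Pr(N,t)$ for all $t$ if and only if $\mathcal P(C[M])\le\mathcal P(C[N])$ for all $C$. Thus the trace and context preorders coincide, and so do the two equivalences.

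### 4.3 Adding Pairs to the Calculus

Following [3], we add terms $\langle M,N\rangle$ and $\mathsf{let}\ \langle x,y\rangle=M\ \mathsf{in}\ N$. In both, $M$ and $N$ share no free variable, apart from those bound by the $\mathsf{let}$. Closed pairs are values, and
$$[\![\mathsf{let}\ \langle x,y\rangle=M\ \mathsf{in}\ L]\!]=\sum_{\langle A,B\rangle,V,W}[\![M]\!](\langle A,B\rangle)\,[\![A]\!](V)\,[\![B]\!](W)\,[\![L\{V/x,W/y\}]\!].$$
Traces may now contain actions $\otimes L$, where $L$ has no free variables besides $x$ and $y$. Their meaning is
$$\Pr(\langle A,B\rangle,\otimes L\cdot t)=\sum_{V,W}[\![A]\!](V)\,[\![B]\!](W)\Pr(L\{V/x,W/y\},t).$$
Applying a pair or unpacking an abstraction counts as divergence, both in programs and in traces.

We set $|\langle M,N\rangle|=1+|M|+|N|$, $\;|\mathsf{let}\ \langle x,y\rangle=M\ \mathsf{in}\ N|=4+|M|+|N|$, and $|{\otimes L}|=|L|$. The constant $4$ is chosen for Section 6. Lemma 1 keeps its proof, and (2) still holds. We also have
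$$\Pr(\mathsf{let}\ \langle x,y\rangle=M\ \mathsf{in}\ L,\,s)=\Pr(M,\otimes L\cdot s),\tag{4}$$
so every trace $s$ is again implemented by a context $C_s$.

**Proposition 1.** *Lemma 2 and Theorems 1 and 2 hold in the calculus with pairs.*

**Proof.** It suffices to extend the induction. In case 4, $f=0$ if $s$ begins with $\otimes L$. There are three new cases, in which $K$ and $L$ do not contain the hole.

7. Let $C=\mathsf{let}\ \langle x,y\rangle=D\ \mathsf{in}\ L$. Use (4) and the induction hypothesis, as $|D|+|L|+|s|<n$.

8. Let $C=\mathsf{let}\ \langle x,y\rangle=K\ \mathsf{in}\ D$. Then $f$ is a subconvex combination of functions $\Pr(D\{V/x,W/y\}[\cdot],s)$ with $|V|+|W|\le|K|$. The induction hypothesis applies to each of them.

9. Let $C=\langle D,K\rangle$; the case $\langle K,D\rangle$ is symmetric. The function $f$ is constant unless $s=\otimes L\cdot t$. In that case $f(M)=\sum_V[\![D[M]]\!](V)\,g(V)$, where
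$$g(N)=\sum_W[\![K]\!](W)\Pr(L\{N/x,W/y\},t).$$
By the induction hypothesis for the contexts $L\{W/y\}$ with hole $x$, the function $g$ is a $(|K|+|s|)$-mixture. We conclude as in case 6. ∎

In [3], a type system is assumed in order to exclude deadlocks. Our proof needs none. It also works within any such system that is preserved by substitution and evaluation, since these are the only operations it performs on the subterms of $C$ and $s$.

## 5 The Bisimulation Distance

As in [3], we study this distance in the calculus without pairs.

### 5.1 Definition

A *matching* of value distributions $\mathscr D$ and $\mathscr E$ is a nonnegative function $h$ on pairs of values whose marginals are bounded by $\mathscr D$ and $\mathscr E$. Its cost for a pseudometric $d$ is
$$\sum_{V,W}h(V,W)\,d(V,W)+\Bigl(\sum\mathscr D-\sum h\Bigr)+\Bigl(\sum\mathscr E-\sum h\Bigr).$$
The *lifting* $\hat d(\mathscr D,\mathscr E)$ is the least cost of a matching.

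An optimal matching leaves mass unmatched on at most one side. So $\hat d$ is the usual Kantorovich distance, once the missing mass of each distribution is placed on an extra point at distance $1$ from all values. It is therefore a pseudometric [14, Ch. 6], and it agrees with $d$ on Dirac distributions.

**Definition 4.** The *bisimulation distance* $\delta^{\mathrm b}$ is the least pseudometric $d$ on programs such that
$$d(M,N)=\hat d([\![M]\!],[\![N]\!]),\qquad d(\lambda x.A,\lambda x.B)=\sup_Wd(A\{W/x\},B\{W/x\}).\tag{5}$$

These are the fixpoint equations of [3]. The Markov chain used there has two copies of each value. We identify them, which is harmless because $\hat d$ agrees with $d$ on Dirac distributions.

### 5.2 Non-Expansiveness

**Theorem 3.** *The distance $\delta^{\mathrm b}$ is non-expansive, and $\delta^{\mathrm{ctx}}\le\delta^{\mathrm b}$.*

We again bound the total size of the arguments supplied to a program. Values have positive size, so we can define $\delta_n$ by recursion on $n$, first on values and then on all programs:
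$$\delta_n(\lambda x.A,\lambda x.B)=\sup_{|W|\le n}\delta_{n-|W|}(A\{W/x\},B\{W/x\}),\qquad\delta_n(M,N)=\hat\delta_n([\![M]\!],[\![N]\!]).$$
An empty supremum is $0$.

By induction on $n$, the $\delta_n$ form an increasing sequence of pseudometrics lying below every solution of (5). Their supremum satisfies the second equation of (5), by exchanging suprema. It satisfies the first because $\hat d([\![M]\!],[\![N]\!])$ depends continuously on finitely many values of $d$. Hence $\delta^{\mathrm b}=\sup_n\delta_n$.

**Lemma 3.** *Let $d$ and $e$ be pseudometrics.*

1. *For subconvex weights $p_i$, we have $\hat d(\sum_ip_i\mathscr D_i,\sum_ip_i\mathscr E_i)\le\sum_ip_i\,\hat d(\mathscr D_i,\mathscr E_i)$.*
2. *If $\hat d(\mathscr F_V,\mathscr F_W)\le e(V,W)$ for all values $V,W$, then $\hat d(\sum_V\mathscr D(V)\mathscr F_V,\sum_V\mathscr E(V)\mathscr F_V)\le\hat e(\mathscr D,\mathscr E)$.*

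**Proof.** For the first claim, combine optimal matchings with weights $p_i$. For the second, let $h$ be optimal for $\hat e(\mathscr D,\mathscr E)$, and combine optimal matchings of $\mathscr F_V$ and $\mathscr F_W$ with weights $h(V,W)$. The result costs at most $\sum h(V,W)\,e(V,W)$ plus the mass that $h$ leaves unmatched, because each $\mathscr F_V$ has weight at most $1$. ∎

**Lemma 4.** *For all $C$, $m$, $M$ and $N$, we have $\delta_m(C[M],C[N])\le\delta_{|C|+m}(M,N)$.*

**Proof.** We use induction on $n=|C|+m$. The cases of the hole and of a program are trivial. The case of a choice follows from Lemma 3(1) and the induction hypothesis.

If $C=\lambda y.D$, the left-hand side is the supremum of $\delta_{m-|W|}(D\{W/y\}[M],D\{W/y\}[N])$ over $|W|\le m$. The induction hypothesis applies, because $|D\{W/y\}|+m-|W|<n$.

Otherwise $C=G[D]$, where $G$ is $[\cdot]K$ or $K[\cdot]$ for a program $K$. Put $k=|K|+m$. We claim that $\delta_m(G[U],G[V])\le\delta_k(U,V)$ for all values $U=\lambda x.A$ and $V=\lambda x.B$. By Lemma 3(1), it suffices to bound the contribution of each value in the support of $[\![K]\!]$.

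- If $G=[\cdot]K$, a value $W$ contributes $\delta_m(A\{W/x\},B\{W/x\})$. This is at most $\delta_{m+|W|}(U,V)\le\delta_k(U,V)$, by definition.
- If $G=K[\cdot]$, a value $\lambda y.L$ contributes $\delta_m(L\{U/y\},L\{V/y\})$. This is at most $\delta_{|L|+m}(U,V)\le\delta_k(U,V)$, by the induction hypothesis.

Every program $Q$ satisfies $[\![G[Q]]\!]=\sum_V[\![Q]\!](V)\,[\![G[V]]\!]$. So Lemma 3(2), followed by the induction hypothesis for $|D|+k<n$, gives
$$\delta_m(C[M],C[N])\le\delta_k(D[M],D[N])\le\delta_n(M,N).\qquad∎$$

**Proof of Theorem 3.** Taking the supremum over $m$ in Lemma 4 gives non-expansiveness. Every matching of $\mathscr D$ and $\mathscr E$ costs at least $|\sum\mathscr D-\sum\mathscr E|$. Hence $|\mathcal P(C[M])-\mathcal P(C[N])|\le\delta^{\mathrm b}(C[M],C[N])\le\delta^{\mathrm b}(M,N)$. ∎

## 6 The Tuple Distance

### 6.1 The Metric

We return to the calculus with pairs, and index the components of tuples by variables instead of positions. A *tuple* $\rho$ maps a finite set $\Gamma$ of variables to values, and $L\rho$ denotes the corresponding instance of $L$. An *open value* is a term whose instances are all values, namely a variable, an abstraction or a pair.

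There are two kinds of action on a component $x\in\Gamma$.

- The action $\mathrm{unfold}^x_{y,z}$, with $y,z$ fresh, requires $\rho(x)=\langle A,B\rangle$. With probability $[\![A]\!](V)\,[\![B]\!](V')$, it replaces the component $x$ by $y\mapsto V$ and $z\mapsto V'$.
- The action $@^xW$ takes an open value $W$ with $FV(W)\subseteq\Gamma\setminus\{x\}$. With probability $[\![(xW)\rho]\!](V)$, it deletes the components in $FV(W)$ and sets $x\mapsto V$.

In all other outcomes the action fails. (In [3] an action may also delete unused components, which affects no probability.) A *tuple trace* $\sigma$ is a list of actions, each referring to the components left by its predecessors. We write $\Pr^{\mathrm{mul}}(\rho,\sigma)$ for the probability that all of them succeed. For a program, we put $\Pr^{\mathrm{mul}}(M,\sigma)=\sum_V[\![M]\!](V)\Pr^{\mathrm{mul}}(x\mapsto V,\sigma)$.

**Definition 5.** For two programs, or two tuples with the same domain, the *tuple distance* is $\delta^{\mathrm{mul}}(a,b)=\sup_\sigma|\Pr^{\mathrm{mul}}(a,\sigma)-\Pr^{\mathrm{mul}}(b,\sigma)|$.

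### 6.2 Full Abstraction

**Theorem 4.** *If $\rho$ and $\rho'$ have domain $\Gamma\supseteq FV(L)$, then $\delta^{\mathrm{tr}}(L\rho,L\rho')\le\delta^{\mathrm{mul}}(\rho,\rho')$. On programs, $\delta^{\mathrm{mul}}=\delta^{\mathrm{ctx}}$.*

**Lemma 5.** *If $FV(L)\subseteq\Gamma$, then the function $\rho\mapsto\mathcal P(L\rho)$ on tuples with domain $\Gamma$ is a subconvex combination of functions $\Pr^{\mathrm{mul}}(\cdot,\sigma)$.*

**Proof.** We use induction on $|L|$. If $L$ is an open value, take the empty trace. Otherwise, a structural induction shows that $L=E[R]$, where
$$E::=[\cdot]\mid EK\mid WE\mid\mathsf{let}\ \langle y,z\rangle=E\ \mathsf{in}\ K,$$
$$R::=\Omega\mid L_1\oplus L_2\mid W'W\mid\mathsf{let}\ \langle y,z\rangle=W\ \mathsf{in}\ K.$$
Here $W,W'$ are open values and $K$ is any term. By induction on $E$, every term $Q$ in the hole satisfies $|E[Q]|=|E|+|Q|$ and $[\![E[Q]\rho]\!]=\sum_V[\![Q\rho]\!](V)\,[\![E[V]\rho]\!]$. We distinguish cases on $R$.

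- If $R$ is $\Omega$, applies a pair, or unpacks an abstraction, the function is $0$.
- If $R=L_1\oplus L_2$, average the combinations for $E[L_1]$ and $E[L_2]$.
- If $R=(\lambda y.K)W$, replace it by $K\{W/y\}$. If $R=\mathsf{let}\ \langle y,z\rangle=\langle A,B\rangle\ \mathsf{in}\ K$, replace it by $(\lambda y.\lambda z.K)AB$. Both replacements preserve the semantics of every instance and decrease the size.
- If $R=xW$, then by affinity neither $x$ nor a variable of $FV(W)$ is free in $E$, and $x\notin FV(W)$. So $\mathcal P(L\rho)$ is the expectation of $\mathcal P(E[x]\rho')$ over the outcomes $\rho'$ of $@^xW$, with failure counting as $0$. Prefix this action to each trace in the combination for $E[x]$.
- If $R=\mathsf{let}\ \langle y,z\rangle=x\ \mathsf{in}\ K$ with $y,z$ fresh, then $x$ is not free in $E[K]$. In the same way, prefix $\mathrm{unfold}^x_{y,z}$ to each trace in the combination for $E[K]$. ∎

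**Proof of Theorem 4.** We have $\Pr(L\rho,s)=\mathcal P(C_s[L]\rho)$, so the first claim follows from Lemma 5 applied to $C_s[L]$.

Applying the lemma to $C_s[x]$ and averaging over $[\![M]\!]$ expresses $\Pr(M,s)$ as a subconvex combination of numbers $\Pr^{\mathrm{mul}}(M,\sigma)$. The traces and weights do not depend on $M$. With Proposition 1, this gives $\delta^{\mathrm{ctx}}=\delta^{\mathrm{tr}}\le\delta^{\mathrm{mul}}$.

For the converse, translate tuple traces into affine terms:
$$T_\epsilon=I,\qquad T_{@^xW\cdot\sigma}=(\lambda x.T_\sigma)(xW),\qquad T_{\mathrm{unfold}^x_{y,z}\cdot\sigma}=\mathsf{let}\ \langle y,z\rangle=x\ \mathsf{in}\ T_\sigma .$$
By induction on $\sigma$, we have $\mathcal P(T_\sigma\rho)=\Pr^{\mathrm{mul}}(\rho,\sigma)$. Hence the context $(\lambda x.T_\sigma)[\cdot]$, filled with $M$, converges with probability $\Pr^{\mathrm{mul}}(M,\sigma)$. This gives $\delta^{\mathrm{mul}}\le\delta^{\mathrm{ctx}}$. ∎

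## 7 Conclusions

The trace and context distances coincide because an affine context is a mixture of a constant and of traces no larger than itself. This can be read off the big-step semantics, one form of context at a time. Inductions on the same measure give the corresponding theorems for pairs, bisimulation and tuples.

The method relies on the fact that evaluation never increases size. Languages with recursion or copying, such as those of [2, 4], would need a different measure.
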